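\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\dtv}{d_{\mathrm{tv}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ssmagain}{Theorem~\ref{thm:ssm}}
\newtheorem*{glauberagain}{Theorem~\ref{thm:glauber}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nine Colours on the Triangular Lattice\\ Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that proper 9-colourings of the triangular lattice
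have strong spatial mixing, and hence that the Glauber dynamics mixes
rapidly on every region and under every boundary colouring. These results
are due to Jalsenius, whose proof needs two weeks of computation and a
system of around 100,000 linear inequalities. The proof given here is
elementary and can be checked by hand. We bound the effect of forbidding one
colour at one vertex by an induction on distance. The colour itself spreads
its influence to at most four neighbours. The other colours matter only
through the number of colours available at the vertex, and this number is
confined to four consecutive integers.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

The subject of this paper is the uniform distribution on proper
9-colourings of a finite part of the triangular lattice. Such a colouring
gives each vertex one of nine colours, in such a way that no edge has the
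same colour at both ends. Some or all of the surrounding vertices may have
been coloured in advance, and their colours must then be respected too. In
statistical physics this is the anti-ferromagnetic Potts model at zero
temperature.

We consider two questions about this distribution. The first is how far the
influence of a single boundary vertex reaches. If it decays exponentially
with distance, whatever the shape of the region and the colours on the rest
of the boundary, then the system has \emph{strong spatial mixing}, and the
infinite lattice carries only one Gibbs distribution~\cite{dsvw}. The second
is how long it takes to approach the distribution by recolouring one random
vertex at a time. This process is the \emph{Glauber dynamics}. When it
converges in polynomial time, colourings can be sampled and approximately
counted efficiently~\cite{jerrum,jvv}.

Jalsenius~\cite{jalsenius} settled both questions for nine colours with
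extensive help from a computer. Our purpose is to prove his two theorems by
hand. The proof of strong spatial mixing uses only the Cauchy--Schwarz
inequality, the law of total variance and elementary bounds on the
logarithm.

\subsection{Organisation}

Section~\ref{sec:preliminaries} contains the definitions, and
Section~\ref{sec:results} states the theorems and compares our proof with
earlier ones. Section~\ref{sec:instances} introduces the quantity on which
we perform induction. We estimate its two components in
Section~\ref{sec:recursion} and combine the estimates in
Section~\ref{sec:decay} to obtain strong spatial mixing.
Section~\ref{sec:glauber} deduces rapid mixing.


\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Basic notation}

We mostly keep the notation of~\cite{jalsenius}. The vertices of the
\emph{triangular lattice} are the points $(x,y)\in\mathbb{Z}^2$ with $x+y$
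even, and the neighbours of $(x,y)$ are $(x,y\pm2)$ and $(x\pm1,y\pm1)$.
Taken in clockwise order, the six neighbours of a vertex form a cycle.

A \emph{region} is a finite set $R$ of vertices, and $\partial R$ is the set
of vertices outside $R$ that have a neighbour in $R$. For a vertex $w$ and a
set $R'\subseteq R$, let $d_R(w,R')$ be the least length of a path from $w$
to $R'$ whose vertices, except possibly $w$, all lie in $R$. It is infinite
if there is no such path.

Let $[9]=\{1,\dots,9\}$. A \emph{partial colouring} of $\partial R$ is any
function $\calB\colon\partial R\to[9]\cup\{0\}$, where $0$ means that the
vertex is uncoloured. A colouring $\calC\colon R\to[9]$ \emph{agrees} with
$\calB$ if $\calC(v)\neq\calB(w)$ whenever $v\in R$ and $w\in\partial R$ are
adjacent. We write $\Omega_\calB$ for the set of proper colourings of $R$
that agree with $\calB$, $\pi_\calB$ for the uniform distribution on
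$\Omega_\calB$, and $\pi_\calB(R')$ for its marginal on $R'$. The
\emph{total variation distance} $\dtv$ between two distributions is the
largest difference between the probabilities that they give to an event.

\subsection{Strong spatial mixing}

Nine colours give \emph{strong spatial mixing} if, for some constants
$\beta,\beta'>0$,
\begin{equation*}
    \dtv(\pi_\calB(R'),\pi_{\calB'}(R'))\leq
        \beta|R'|e^{-\beta' d_R(w,R')}
\end{equation*}
whenever $R'\subseteq R$ are regions and $\calB,\calB'$ are partial
colourings of $\partial R$ that differ only at the vertex $w$, where both
are non-zero.

\subsection{The Glauber dynamics}

A step of the \emph{Glauber dynamics} on $\Omega_\calB$ picks $v\in R$
uniformly at random and gives it a colour chosen uniformly from those that
do not appear on its neighbours in $R\cup\partial R$. The chain is
reversible with respect to $\pi_\calB$. It is also irreducible. Indeed, each
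vertex always has at least three colours to choose from, so we can give the
vertices their target colours one at a time, first recolouring any neighbour
that is in the way. The \emph{mixing time} $\tau_\calB(\delta)$ is the least
number of steps after which the chain is within total variation distance
$\delta$ of $\pi_\calB$, from every initial state.


\section{Our results and related work}
\label{sec:results}

We prove the two main theorems of~\cite{jalsenius}, the first with explicit
constants.

\newcommand{\ssmthm}{Proper 9-colourings of the triangular lattice have
strong spatial mixing. More precisely, if $R'\subseteq R$ are regions and
the partial colourings $\calB$ and $\calB'$ of $\partial R$ differ only at
$w$, then
\[
    \dtv(\pi_\calB(R'),\pi_{\calB'}(R'))\leq 28\,e^{-d_R(w,R')/200}\,.
\]}
\begin{theorem}
    \label{thm:ssm}
    \ssmthm
\end{theorem}

\newcommand{\glauberthm}{For every region $R$ with $n$ vertices and every
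partial colouring $\calB$ of $\partial R$, we have
$\tau_\calB(\delta)\in O(n^2+n\log\frac1\delta)$. The implied constant is
absolute.}
\begin{theorem}
    \label{thm:glauber}
    \glauberthm
\end{theorem}

Computer assisted mixing results for this lattice were obtained by Salas and
Sokal~\cite{ss} for 11 colours and by Goldberg, Martin and
Paterson~\cite{gmp} for 10. Jalsenius~\cite{jalsenius} reached 9 by refining
the recursive coupling of~\cite{gmp}. He maximises a disagreement
probability over all boundary colourings of 39 regions, and then finds
weights for 2048 local shapes by linear programming. Our proof has no
enumeration of colourings or shapes, and it uses no result from these
papers.

For $q$ colours on general graphs of maximum degree $\Delta$, the classical
conditions $q>2\Delta$~\cite{jerrum,ss} and $q>11\Delta/6$~\cite{vigoda} for
rapid mixing fail when $q=9$ and $\Delta=6$. The smaller ratios $q/\Delta$
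recently obtained by Li and Oveis Gharan~\cite{lo}, Yang~\cite{yang} and
Boban et al.~\cite{boban} require $\Delta$ to be large.
Mizgerd~\cite{mizgerd} has proved rapid mixing for all $q\geq\Delta+2$, and
reports an independent proof by Shao and Shi. Mizgerd's theorem contains
Theorem~\ref{thm:glauber} for an uncoloured boundary. The marked vertices in
his proof appear able to simulate boundary colours, in which case the
passage from temporal to spatial mixing~\cite{dsvw} should give strong
spatial mixing, even for 8 colours. That route is far more general than
ours, and also harder. Already for bounded $\Delta$ it involves an auxiliary
chain that flips two-coloured trees, a Fourier expansion, a weighted
three-colour inequality proved by induction over multigraphs, and a
comparison by canonical paths.

Several of our ingredients are known. Deleting a vertex and removing a
colour from the lists of its neighbours one at a time is the recursion of
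Gamarnik and Katz~\cite{gk}, a relative of that of Weitz~\cite{weitz}.
Clockwise ordering is used to exploit the triangles in~\cite{gmp,jalsenius}.
Measuring an influence against a function of the marginal probability is the
potential method, as in~\cite{rstvy}, and squared influences appear
in~\cite{ssy} for independent sets and in~\cite{eghsv,clmm} for colourings
of trees. Yang~\cite{yang} views a single colour class as a hard-core model
whose activities are set by the numbers of available colours, and Boban et
al.~\cite{boban} exploit the concentration of these numbers. The step that
we have not seen elsewhere is the treatment of the normalising factor in the
recursion. Instead of expanding it colour by colour, we keep it as a single
covariance and bound it using the induction hypothesis and a deterministic
range estimate (Lemmas~\ref{lem:covariance} and~\ref{lem:variance}). The
deduction of Theorem~\ref{thm:glauber} from Theorem~\ref{thm:ssm} is
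standard~\cite{dsvw,gmp} and is included for completeness.


\section{List instances}
\label{sec:instances}

Let $R$ be a region in which each vertex $v$ has a list $L(v)\subseteq[9]$.
The \emph{degree} of $v$ is its number of neighbours in $R$, and its
\emph{slack} is $|L(v)|$ minus its degree. We call $I=(R,L)$ an
\emph{instance} if every vertex has slack at least~3. A partial colouring of
$\partial R$ defines an instance, in which $L(v)$ consists of the colours
that do not appear on the boundary neighbours of $v$.

We write $\prob_I$, $\E_I$, $\var_I$ and $\cov_I$ when $\calC$ is a
uniformly random proper colouring of $R$ from the lists. Greedy colouring
shows that each vertex takes each colour in its list with positive
probability. We use three operations.
\begin{itemize}
    \setlength{\itemsep}{0pt}
    \item Deleting a vertex $u$, with all other lists unchanged, gives an
        instance $I-u$. In it the neighbours of $u$ have slack at least~4.
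    \item Conditioning on $\calC(u)\neq c$ amounts to removing $c$ from
        $L(u)$. This gives an instance if $u$ has slack at least~4.
    \item Conditioning on $\calC(u)=c$ amounts to deleting $u$ and removing
        $c$ from the lists of its neighbours. No slack decreases.
\end{itemize}

Until the end of Section~\ref{sec:decay}, fix a non-empty region $R'$ and a
function $f$ of the colours on $R'$ with values in $[0,1]$. All instances
will have $R\supseteq R'$. The \emph{depth} of $u\in R$ is $d_R(u,R')$. We
delete only vertices of positive depth, and no operation decreases the depth
of a remaining vertex.

\begin{definition}
    A triple $(I,u,c)$ with $c\in L(u)$ is \emph{admissible} if $u$ has
    slack at least~4 and at most four neighbours of $u$ in $R$ have $c$ in
    their lists. For $d\geq0$, let $M_d$ be the least non-negative number
    such that
    \begin{equation}
        \label{eq:M}
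        \bigl(\E_I[f\mid\calC(u)\neq c]-\E_I[f]\bigr)^2\leq
            M_d\,\ln\frac{1}{\prob_I(\calC(u)\neq c)}
    \end{equation}
    for all admissible triples in which $u$ has depth at least $d$.
\end{definition}

With $p=\prob_I(\calC(u)=c)$, the left side of~\eqref{eq:M} is at most
$p^2\leq\ln\frac1{1-p}$. Hence $M_d\leq1$ for all $d$. Our aim is to show
that $M_d$ decays exponentially.


\section{The recursion}
\label{sec:recursion}

Let $u$ be a vertex of positive depth in an instance $I$, and let $J=I-u$.
For $c\in L(u)$, let $A_c$ be the event that $c$ is \emph{available}, which
means that no neighbour of $u$ in $R$ has colour $c$. Let $N$ be the number
of available colours in $L(u)$, and put
\begin{equation*}
    a_c=\prob_J(A_c)\,,\qquad
    Z=\E_J[N]=\sum_{c\in L(u)}a_c\,,\qquad
    \eta_c=\E_J[f\mid A_c]-\E_J[f]\,.
\end{equation*}
A colouring of $I$ is a colouring of $J$ together with an available colour.
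Since $f$ does not depend on the colour of $u$, it follows that
\begin{gather}
    \label{eq:marginal}
    \prob_I(\calC(u)=c)=\frac{a_c}{Z}\,,\qquad
    \E_I[f\mid\calC(u)=c]=\E_J[f]+\eta_c\,,\\
    \label{eq:mean}
    \E_I[f]=\frac{\E_J[Nf]}{Z}=\E_J[f]+\frac{\cov_J(N,f)}{Z}\,.
\end{gather}

We bound $\eta_c$ and $\cov_J(N,f)$ in turn, and both times we order
neighbours as follows. Given a set of $k\leq5$ lattice neighbours of $u$,
list them as $v_1,\dots,v_k$ by going clockwise round $u$, starting from a
neighbour outside the set. The \emph{predecessor} of $v_i$ is the vertex
just before it on the 6-cycle round $u$. It is adjacent to both $u$ and
$v_i$, and it is not one of $v_i,\dots,v_k$.

\begin{lemma}
    \label{lem:colour}
    Suppose that $u$ has degree at most~5 and depth at least $d+1$. If
    $c\in L(u)$ is in the lists of exactly $k$ neighbours of $u$, then
    $\eta_c^2\leq kM_d\ln(1/a_c)$.
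\end{lemma}

\begin{proof}
    Order these neighbours as $v_1,\dots,v_k$, and let $J_i$ be the instance
    obtained from $J$ by removing $c$ from the lists of $v_1,\dots,v_i$. In
    $J_{i-1}$ the vertex $v_i$ has slack at least~4 and depth at least $d$.
    Among its six lattice neighbours, $u$ is absent, and its predecessor is
    either absent or does not have $c$ in its list. So $(J_{i-1},v_i,c)$ is
    admissible. By Cauchy--Schwarz and~\eqref{eq:M},
    \begin{equation*}
        \eta_c^2=\Bigl(\sum_{i=1}^k
            \bigl(\E_{J_i}[f]-\E_{J_{i-1}}[f]\bigr)\Bigr)^2
        \leq kM_d\sum_{i=1}^k
            \ln\frac{1}{\prob_{J_{i-1}}(\calC(v_i)\neq c)}\,.
    \end{equation*}
    The product of the $k$ probabilities is $a_c$.
\end{proof}

\begin{lemma}
    \label{lem:vertex}
    Suppose that $u$ has degree at most~5 and depth at least $d+1$. Then
    \begin{equation*}
        \E_I\Bigl[\bigl(\E_I[f\mid\calC(u)]-\E_{I-u}[f]\bigr)^2\Bigr]
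            \leq5M_d\,.
    \end{equation*}
    If $u$ has degree at most~4 and slack at least~4, then the bound
    improves to $3M_d$.
\end{lemma}

\begin{proof}
    Let $u$ have degree $k$ and slack $s$, so that $|L(u)|=k+s$ and
    $Z\geq s$. By~\eqref{eq:marginal}, Lemma~\ref{lem:colour} and the
    inequality $a\ln(1/a)\leq1/e<3/8$, the left side is
    \begin{equation*}
        \sum_{c\in L(u)}\frac{a_c}{Z}\,\eta_c^2\leq
        \frac{kM_d}{Z}\sum_{c\in L(u)}a_c\ln\frac1{a_c}\leq
        \frac{3k}{8}\Bigl(1+\frac ks\Bigr)M_d\,.
    \end{equation*}
    Now use $k\leq5$ and $s\geq3$ for the first bound, and $k\leq4\leq s$
    for the second.
\end{proof}

In the next two lemmas $u$ has slack at least~4. As there are only nine
colours, its degree is then at most~5.

\begin{lemma}
    \label{lem:covariance}
    If $u$ has slack at least~4 and depth at least $d+2$, then
    \begin{equation*}
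        \cov_J(N,f)^2\leq15M_d\,\var_J(N)\,.
    \end{equation*}
\end{lemma}

\begin{proof}
    Order all the neighbours of $u$ in $R$ as $v_1,\dots,v_k$, where
    $k\leq5$, and put $f_i=\E_J[f\mid\calC(v_1),\dots,\calC(v_i)]$.
    Conditioning $J$ on the colours of $v_1,\dots,v_{i-1}$ gives an instance
    in which $v_i$ has slack at least~4 and depth at least $d+1$. Its degree
    there is at most~4, because both $u$ and the predecessor of $v_i$ are
    absent. A variance is at most the mean square deviation from any
    constant, so Lemma~\ref{lem:vertex}, applied to $v_i$ in this instance,
    gives
    \begin{equation*}
        \var_J\bigl(f_i\mid\calC(v_1),\dots,\calC(v_{i-1})\bigr)\leq3M_d\,.
    \end{equation*}
    By the law of total variance, $\var_J(f_i)\leq\var_J(f_{i-1})+3M_d$, and
    therefore $\var_J(f_k)\leq15M_d$. The colours of $v_1,\dots,v_k$
    determine $N$, so $\cov_J(N,f)=\cov_J(N,f_k)$, and Cauchy--Schwarz
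    completes the proof.
\end{proof}

\begin{lemma}
    \label{lem:variance}
    If $u$ has slack at least~4, then $\var_J(N)\leq\frac27Z^2-Z$.
\end{lemma}

\begin{proof}
    Let $u$ have degree $k\leq5$ and slack $s\geq4$. The neighbours of $u$
    use at most $k$ colours of $L(u)$, and we claim that they use at least
    $k-3$. This is trivial for $k\leq3$. For $k\geq4$, two of the neighbours
    are adjacent, so at least two colours are used, and at most
    $9-|L(u)|\leq5-k$ of these lie outside $L(u)$. This proves the claim.
    Since $|L(u)|=k+s$, we obtain
    \begin{equation*}
        s\leq N\leq s+3\leq\tfrac74s\,.
    \end{equation*}
    Expanding $\E_J[(N-s)(\frac74s-N)]\geq0$, as in~\cite{bhatia}, gives
    \begin{equation*}
        \var_J(N)\leq(Z-s)\bigl(\tfrac74s-Z\bigr)
        =\tfrac27Z^2-\tfrac14sZ-\tfrac1{28}(6Z-7s)^2
        \leq\tfrac27Z^2-Z\,.
        \qedhere
    \end{equation*}
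\end{proof}


\section{Exponential decay}
\label{sec:decay}

\subsection{The inductive step}

\begin{lemma}
    \label{lem:decay}
    For every $d\geq0$, we have $M_{d+2}\leq\frac{49}{50}M_d$.
\end{lemma}

\begin{proof}
    Let $(I,u,c)$ be admissible, with $u$ of depth at least $d+2$. Put
    \begin{equation*}
        p=\prob_I(\calC(u)=c)\,,\qquad
        D=\E_I[f\mid\calC(u)=c]-\E_I[f]\,.
    \end{equation*}
    By~\eqref{eq:marginal} and~\eqref{eq:mean}, $a_c=pZ$ and
    $D=\eta_c-\cov_J(N,f)/Z$. We apply the inequality
    $(x-y)^2\leq\frac74x^2+\frac73y^2$, followed by Lemma~\ref{lem:colour}
    with $k\leq4$ and Lemmas~\ref{lem:covariance} and~\ref{lem:variance}:
    \begin{equation*}
        D^2\leq\frac74\cdot4M_d\ln\frac1{pZ}
            +\frac73\cdot15M_d\Bigl(\frac27-\frac1Z\Bigr)
        =M_d\Bigl(7\ln\frac1{pZ}+10-\frac{35}Z\Bigr)\,.
    \end{equation*}
    Since $\ln x\leq x-1$ and $7\ln\frac{10}7=2.496\ldots<\frac52$,
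    \begin{equation*}
        7\ln\frac1{pZ}=7\ln\frac5Z+7\ln\frac7{50p}+7\ln\frac{10}7
        \leq\frac{35}Z+\frac{49}{50p}-\frac{23}2\,.
    \end{equation*}
    The terms in $Z$ cancel, leaving
    \begin{equation*}
        D^2\leq M_d\Bigl(\frac{49}{50p}-\frac32\Bigr)
            \leq\frac{49}{50}M_d\Bigl(\frac1p-\frac32\Bigr)\,.
    \end{equation*}
    Finally, let $r=p/(1-p)$. Then $\E_I[f\mid\calC(u)\neq c]-\E_I[f]=-rD$,
    and
    \begin{equation*}
        r^2\Bigl(\frac1p-\frac32\Bigr)=r-\frac{r^2}2\leq\ln(1+r)
            =\ln\frac1{1-p}\,.
    \end{equation*}
    Thus $(I,u,c)$ satisfies~\eqref{eq:M} with the constant
    $\frac{49}{50}M_d$.
\end{proof}

\subsection{Boundary colourings and strong spatial mixing}

It remains to pass from lists back to boundary colourings.

\begin{ssmagain}
    \ssmthm
\end{ssmagain}

\begin{proof}
    We may assume that $R'$ is non-empty and that $d_R(w,R')\geq2$, since
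    otherwise the bound is trivial. Let $f$ be the indicator function of any
    set of colourings of $R'$, and let $d$ be any integer with
    $2\leq d\leq d_R(w,R')$.

    Start from the instance defined by $\calB$ and delete the neighbours of
    $w$ in $R$ one at a time. Each of them has depth at least $d-1$, and has
    degree at most~5 because $w\notin R$. By Lemma~\ref{lem:vertex} and
    Cauchy--Schwarz, each deletion changes the expectation of $f$ by at most
    $\sqrt{5M_{d-2}}$. There are at most six deletions, and starting from
    $\calB'$ leads to the same final instance. Lemma~\ref{lem:decay} and
    $M_0,M_1\leq1$ give $M_{d-2}\leq(49/50)^{(d-3)/2}$. So the expectations
    of $f$ under $\pi_\calB$ and $\pi_{\calB'}$ differ by at most
    \begin{equation*}
        12\sqrt{5M_{d-2}}\leq12\sqrt5\,\Bigl(\frac{49}{50}\Bigr)^{(d-3)/4}
            \leq28\,e^{-d/200}\,.
    \end{equation*}
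    Take $d=d_R(w,R')$, or let $d\to\infty$ if this distance is infinite.
\end{proof}


\section{Rapidly mixing Glauber dynamics}
\label{sec:glauber}

As in~\cite{dsvw,gmp}, we first analyse a chain that updates large blocks
and then compare it with the Glauber dynamics. Let $\ball_r(x)$ be the set
of vertices within lattice distance $r$ of $x$. It has $b_r=3r^2+3r+1$
vertices, and its boundary has $6(r+1)$.

\begin{glauberagain}
    \glauberthm
\end{glauberagain}

\begin{proof}
    Let $r$ be a constant to be chosen below. For each lattice vertex $x$
    put $Q_x=R\cap\ball_r(x)$, and let $X=\{x\mid Q_x\neq\emptyset\}$. The
    \emph{block dynamics} picks $x\in X$ uniformly at random and gives $Q_x$
    a uniformly random proper colouring that agrees with the current colours
    on $\partial Q_x$. This step is defined for all colourings of $R$,
    proper or not. On $\Omega_\calB$ it is reversible with respect to
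    $\pi_\calB$.

    Take two colourings that differ only at $w\in R$, and update the same
    block in both. For $b_r$ choices of $x$ we have $w\in Q_x$, and the two
    results can be made equal. For at most $6(r+1)$ choices we have
    $w\in\partial Q_x$. In that case let $k=\lceil r^{1/3}\rceil$, and
    couple the updates optimally on $Q_x\setminus\ball_k(w)$. By
    Theorem~\ref{thm:ssm}, the expected number of new disagreements is at
    most
    \begin{equation*}
        b_k+28\,b_r\,e^{-k/200}\in O(r^{2/3})\,.
    \end{equation*}
    For every other $x$ the two updates can be made identical. The expected
    Hamming distance after the step is therefore at most
    $1-(b_r-O(r^{5/3}))/|X|$. Fix an absolute constant $r$ for which this is
    at most $1-1/|X|$.

    By composing couplings along a path~\cite{bubley}, the expected distance
    between any two colourings can be made to contract by the factor
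    $1-1/|X|$. Let $g$ be a non-constant eigenfunction of the block dynamics
    on $\Omega_\calB$. Applying the coupling to a pair that attains the
    Lipschitz constant of $g$ shows, as in~\cite{chen}, that its eigenvalue
    is at most $1-1/|X|$. So the spectral gap is at least $1/|X|$. Write
    $V_Q(g)$ for the expected conditional variance of $g$ under $\pi_\calB$,
    given the colours outside $Q$. The bound on the gap says that
    \begin{equation*}
        \var_{\pi_\calB}(g)\leq\sum_{x\in X}V_{Q_x}(g)
        \qquad\text{for all $g\colon\Omega_\calB\to\mathbb{R}$.}
    \end{equation*}

    When the colours outside $Q_x$ are fixed, the Glauber dynamics on $Q_x$
    is irreducible, and up to translation it is one of finitely many chains.
    Hence $V_{Q_x}(g)\leq K\sum_{v\in Q_x}V_{\{v\}}(g)$ for an absolute
    constant $K$. Each vertex lies in $b_r$ blocks, so
    \begin{equation*}
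        \var_{\pi_\calB}(g)\leq Kb_r\sum_{v\in R}V_{\{v\}}(g)\,.
    \end{equation*}
    That is, the Glauber dynamics on $\Omega_\calB$ has spectral gap
    $\gamma\geq1/(Kb_rn)$. Its transition matrix is an average of orthogonal
    projections and so has no negative eigenvalues. A reversible chain with
    non-negative eigenvalues, gap $\gamma$ and least stationary probability
    $\pi_{\min}$ has mixing time at most
    $\lceil\gamma^{-1}\ln(1/(\delta\pi_{\min}))\rceil$
    \cite[Section~12.2]{lp}. Here $\pi_{\min}\geq9^{-n}$, and the theorem
    follows.
\end{proof}


\end{document}
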